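\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\tu}{\widetilde{\boldsymbol{u}}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[The single-inequality criterion for MSRD codes]{The Single-Inequality Criterion for MSRD Codes Follows From the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maximum sum-rank distance codes, support distribution, elementary symmetric polynomials}

\begin{document}

\begin{abstract}
Byrne, Gluesing-Luerssen, and Ravagnani conjectured that their formula for
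the support distribution of a linear maximum sum-rank distance code takes
only nonnegative values as soon as it is nonnegative at one specified
vector. Fan recently proved this by a reduction to greedy vectors followed
by a case analysis, in which the binary field needs its own estimates. We
give a short proof of Fan's theorem in its full range. Each value of the
formula is computed by a first-order recurrence with alternating signs, and
the pigeonhole principle shows that every negative term is absorbed by the
term before it. The argument is the same for all fields and applies directly
to every support-dimension vector.
\end{abstract}

\maketitle

\section{Introduction}

Maximum sum-rank distance (MSRD) codes generalize both maximum distance
separable (MDS) codes and maximum rank distance codes. When all blocks have
equally many columns, Byrne, Gluesing-Luerssen, and Ravagnani \cite{BGR}
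computed the support distribution of a linear MSRD code from its parameters
alone. A negative value of their formula rules out a code, and they
conjectured that a single evaluation decides whether any value is negative
\cite[Conjecture~VI.8]{BGR}. Fan \cite[Theorem~2.1]{Fan} proved the
conjecture, together with boundary cases that its statement leaves out. This
paper gives a simpler proof of that theorem.

\subsection{Sum-Rank-Metric Codes}

Consider tuples $X=(X_1,\ldots,X_t)$ of matrices
$X_i\in\mathbb F_q^{n_i\times m}$, where $n_i\leqslant m$, and put
$N=\sum_i n_i$. The \emph{sum-rank} of $X$ is the sum of the ranks of its
blocks $X_i$. A nonzero $\mathbb F_q$-linear space of such tuples has
\emph{minimum distance} $d$ if $d$ is the least sum-rank of its nonzero
elements. Its dimension is then at most $m(N-d+1)$
\cite[Theorem~III.2]{BGR}, and it is an \emph{MSRD code} if this bound is
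attained.

\subsection{Support Distributions and the Conjecture}

The column spaces of $X_1,\ldots,X_t$ form the \emph{support} of $X$. In an
MSRD code, each nonzero support whose dimensions are
$\bu=(u_1,\ldots,u_t)$ belongs to exactly $\omega_d(\bu)$ codewords, where
$\omega_d$ is the alternating sum recalled in Section~\ref{sec:setup}
\cite[Theorem~VI.5]{BGR}. This sum is defined even when there is no code,
and, following \cite{Fan}, we call it a \emph{formal support count}. The
conjecture says that all these counts are nonnegative if
$\omega_d(\tu)\geqslant0$, where $\tu$ distributes $d+1$ units among the
blocks with priority to the longest.

\subsection{Main Result}

We prove this statement, Theorem~\ref{thm:main}, for all $q$, all
$n_i\leqslant m$, and all $1\leqslant d<N$. The only outside result used is
the $q$-binomial theorem.

Put $Q=q^m$. To a vector $\bu$ we attach a sequence $a_0,a_1,\ldots$ of
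powers of $q$. The number $\omega_d(\bu)/(Q-1)$ is the last term of a
recurrence
\[
 G_0=1,\qquad G_j=(Q-a_k)G_{j-1}+(-1)^jb_j\qquad(k=d+j-1),
\]
where $b_j$ is the $j$-th elementary symmetric polynomial in
$a_1,\ldots,a_{k-1}$ and $b_0=1$ (Section~\ref{sec:recurrence}). All $G_j$
are therefore nonnegative if $b_j\leqslant(Q-a_k)b_{j-1}$ for every $j$.
Now a monomial of $b_j$ omits only $d-2$ of its variables, so it involves at
least one of any $d-1$ variables that we choose. This bounds $b_j/b_{j-1}$
by a sum of just $d-1$ terms of the sequence, however large $j$ is. For a
suitable choice of these terms, either the hypothesis or a geometric series
bounds their sum by $Q-a_k$ (Section~\ref{sec:proof}).

\subsection{Related Work}

To our knowledge, the proof in \cite{Fan} is the only earlier one, and ours
starts from it. The coefficient formula in Lemma~\ref{lem:coefficient} is
\cite[Lemma~3.1]{Fan}, and Lemma~\ref{lem:extremal} is contained in
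\cite[Lemma~6.3]{Fan}; we include proofs of both. Two steps of our recurrence
amount to the identity \cite[(4.1)]{Fan}, and Lemma~\ref{lem:compare} is,
after rescaling, the inequality that Fan needs in order to apply that
identity. The difference lies in how this inequality is obtained. Fan first
reduces to greedy vectors by an exchange identity for $\omega_d$, and then
relies mainly on the bound $je_j\leqslant e_1e_{j-1}$ for elementary
symmetric polynomials. Since $e_1$ involves all the variables, this leads to
separate arguments for $q\geqslant3$, for $d\leqslant2$, and for several
subcases of $q=2$. Lemmas~\ref{lem:set} and~\ref{lem:compare}, which are our
contribution, replace both the reduction and these arguments. We do not
revisit the dual conditions or the further properties of the counts
established in \cite{Fan}.

For MDS codes, positivity is deduced from a comparison of consecutive terms
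of an alternating sum in the appendix of Ezerman, Grassl, and Sol\'e
\cite{EGS}. Our use of a small set that meets every monomial was suggested by
Oxley's theorem \cite{Oxley} that small cocircuits force the characteristic
polynomial of a matroid to be positive; see also
\cite[Section~4]{Jackson}. Neither result is needed below.

\section{Formal Support Counts and the Main Theorem}
\label{sec:setup}

Fix a prime power $q$ and integers
\[
 m\geqslant n_1\geqslant\cdots\geqslant n_t\geqslant1,\qquad
 1\leqslant d<N:=n_1+\cdots+n_t,
\]
and write $Q:=q^m$. Let $\mathcal I$ consist of all $\bu\in\mathbb Z^t$ with
$0\leqslant u_i\leqslant n_i$ for each $i$, and let
$\lvert\bu\rvert:=\sum_iu_i$. With $\qbinom{a}{b}$ denoting the $q$-binomial
coefficient, the formal support counts are given for $\bu\in\mathcal I$ by
\begin{align*}
 f_\ell(\bu)&:=\sum_{\substack{0\leqslant v_i\leqslant u_i\\ \sum_iv_i=\ell}}
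   \ \prod_{i=1}^t(-1)^{u_i-v_i}q^{\binom{u_i-v_i}{2}}\qbinom{u_i}{v_i},\\
 \omega_d(\bu)&:=\sum_{\ell=d}^{\lvert\bu\rvert}(Q^{\ell-d+1}-1)f_\ell(\bu).
\end{align*}
In particular, $\omega_d(\bu)=0$ if $\lvert\bu\rvert<d$. We also set
\[
 S(\bu):=\sum_{i=1}^t\frac{q^{u_i}-1}{q-1}.
\]
Finally, $\tu$ is the unique vector in $\mathcal I$ that has
$\lvert\tu\rvert=d+1$ and is of the form
$(n_1,\ldots,n_{\nu-1},\delta,0,\ldots,0)$ with
$1\leqslant\delta\leqslant n_\nu$.

\begin{theorem}[Fan \cite{Fan}]\label{thm:main}
For any such parameters, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:all} $\omega_d(\bu)\geqslant0$ for all $\bu\in\mathcal I$;
\item\label{it:single} $S(\tu)\leqslant q^m+1$.
\end{enumerate}
\end{theorem}

By \eqref{eq:first-layer} below, \ref{it:single} is another way of writing
$\omega_d(\tu)\geqslant0$.

\section{A Generating Function and a Recurrence}
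\label{sec:recurrence}

\subsection{Notation}

In this section and the next, $\bu\in\mathcal I$ is a fixed vector with
$s:=\lvert\bu\rvert\geqslant d$, and $r:=s-d$. Write down the \emph{runs}
$(1,q,\ldots,q^{u_i-1})$, $i=1,\ldots,t$, one after another; the $i$-th run
is empty if $u_i=0$. Call the resulting sequence
\[
 a_0,a_1,\ldots,a_{s-1}.
\]
Its first term is $a_0=1$, its sum is $S(\bu)$, and all its terms lie in
$\{1,q,\ldots,q^{m-1}\}$. In particular, $0<a_h<Q$ for all $h$.

Let $[z^j]$ denote the coefficient of $z^j$ in a power series, and let $e_j$
be the $j$-th elementary symmetric polynomial, which is zero when there are
fewer than $j$ variables. Put $G_0:=b_0:=1$ and, for
$1\leqslant j\leqslant r$,
\[
 G_j:=[z^j]\,\frac{1}{1-Qz}\prod_{h=1}^{d+j-1}(1-a_hz),\qquad
 b_j:=e_j(a_1,\ldots,a_{d+j-2})\geqslant0.
\]
The formula for $G_j$ is also valid for $j=0$.

\subsection{Formal Support Counts as Coefficients}

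\begin{lemma}\label{lem:coefficient}
We have $\omega_d(\bu)=(Q-1)G_r$. Moreover, for $1\leqslant j\leqslant r$ and
$k=d+j-1$,
\begin{equation}\label{eq:recurrence}
 G_j=(Q-a_k)G_{j-1}+(-1)^jb_j.
\end{equation}
\end{lemma}

\begin{proof}
The $q$-binomial theorem \cite[Eq.~(17.2.35)]{DLMF} states that
\[
 \prod_{h=0}^{n-1}(1-q^hz)
 =\sum_{v=0}^{n}(-1)^{n-v}q^{\binom{n-v}{2}}\qbinom{n}{v}z^{n-v}.
\]
Multiplying these identities for $n=u_1,\ldots,u_t$ gives
$f_\ell(\bu)=[z^{s-\ell}]\prod_{h=0}^{s-1}(1-a_hz)$. Since
\[
 \sum_{i\geqslant0}(Q^{i+1}-1)z^i=\frac{Q-1}{(1-z)(1-Qz)},
\]
the definition of $\omega_d$ reads
\[
 \omega_d(\bu)=[z^r]\,\frac{Q-1}{(1-z)(1-Qz)}\prod_{h=0}^{s-1}(1-a_hz).
\]
The factor $1-a_0z$ cancels $1-z$, which leaves $(Q-1)G_r$.

To obtain \eqref{eq:recurrence}, multiply
\[
 \frac{1-a_kz}{1-Qz}=\frac{(Q-a_k)z}{1-Qz}+1
\]
by $\prod_{h=1}^{k-1}(1-a_hz)$ and take the coefficient of $z^j$.
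\end{proof}

Since $G_1=Q-a_1-\cdots-a_d$, the case $r=1$ of the lemma is
\begin{equation}\label{eq:first-layer}
 \omega_d(\bu)=(Q-1)\bigl(Q+1-S(\bu)\bigr)
 \qquad\text{if }\lvert\bu\rvert=d+1.
\end{equation}

\section{The Pigeonhole Estimate and the Proof of the Main Theorem}
\label{sec:proof}

\subsection{Sets With Small Sum}

\begin{lemma}\label{lem:extremal}
If $\bv\in\mathcal I$ and $\lvert\bv\rvert=d+1$, then
$S(\bv)\leqslant S(\tu)$.
\end{lemma}

\begin{proof}
If $\bv\ne\tu$, there are $i<j$ with $v_i<n_i$ and $v_j>0$. If $v_i<v_j$,
swap these two coordinates; this preserves $S$, and it stays in $\mathcal I$
because $v_i<v_j\leqslant n_j\leqslant n_i$. Otherwise raise $v_i$ and lower
$v_j$ by one, which adds $q^{v_i}-q^{v_j-1}>0$ to $S$. Both moves increase
$\bv$ lexicographically, so after finitely many of them we reach $\tu$.
\end{proof}

\begin{lemma}\label{lem:set}
Assume $S(\tu)\leqslant Q+1$ and $2\leqslant d\leqslant k\leqslant s-1$. Then
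some $d$-element set $D\subseteq\{1,\ldots,k\}$ contains $k-1$ and $k$ and
satisfies $\sum_{h\in D}a_h\leqslant Q$.
\end{lemma}

\begin{proof}
Let $p\leqslant k-1$ be the first position of the run that contains position
$k-1$.

If $p\leqslant k-d$, take $D=\{k-d+1,\ldots,k\}$. For $h\in D\setminus\{k\}$
we have $a_h=q^{h-p}>1$, and $a_k$ is $q^{k-p}$ or $1$. The $a_h$ with
$h\in D$ are thus distinct, so their sum is at most
$1+q+\cdots+q^{m-1}<Q$.

If $p>k-d$, put $c=p-1-(k-d)$, so that $0\leqslant c<p$, and take the
$d$-element set
\[
 D=\{1,\ldots,c\}\cup\{p,\ldots,k\}.
\]
Then $D\cup\{0\}$ is a union of two intervals, each starting where a run
starts. It therefore meets the $i$-th run in an initial segment, say of
length $v_i\leqslant u_i$. We have $\bv\in\mathcal I$ and
$\lvert\bv\rvert=d+1$, so Lemma~\ref{lem:extremal} gives
\[
 1+\sum_{h\in D}a_h=S(\bv)\leqslant S(\tu)\leqslant Q+1.\qedhere
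\]
\end{proof}

\subsection{Comparison of Consecutive Terms}

\begin{lemma}\label{lem:compare}
Assume $S(\tu)\leqslant Q+1$. For $1\leqslant j\leqslant r$ and $k=d+j-1$,
\[
 b_j\leqslant(Q-a_k)\,b_{j-1}.
\]
\end{lemma}

\begin{proof}
If $d=1$, then $b_j=e_j(a_1,\ldots,a_{j-1})=0$. Let $d\geqslant2$, take $D$
from Lemma~\ref{lem:set}, and put $E=D\setminus\{k\}$. Every $j$-element set
$J\subseteq\{1,\ldots,k-1\}$ meets $E$, because
$\lvert J\rvert+\lvert E\rvert=k$ and both sets lie in $\{1,\ldots,k-1\}$.
Let $h=\max(J\cap E)$. If $k-1\in J$, then $h=k-1$, so in all cases
$J\setminus\{h\}\subseteq\{1,\ldots,k-2\}$. The pair $(h,J\setminus\{h\})$
determines $J$. Hence the terms $\prod_{i\in J}a_i$ of $b_j$ occur as
different terms in the expansion of
$\bigl(\sum_{h\in E}a_h\bigr)e_{j-1}(a_1,\ldots,a_{k-2})$. All terms of this
expansion are positive, so
\[
 b_j\leqslant\Bigl(\sum_{h\in E}a_h\Bigr)b_{j-1}
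 \leqslant(Q-a_k)\,b_{j-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equation~\eqref{eq:first-layer} with $\bu=\tu$ shows that \ref{it:all}
implies \ref{it:single}. Assume \ref{it:single}, and let
$\bu\in\mathcal I$. If $\lvert\bu\rvert<d$, then $\omega_d(\bu)=0$.
Otherwise we show by induction on $j$, for $0\leqslant j\leqslant r$, that
\[
 G_j\geqslant b_j\quad\text{for even }j,\qquad
 G_j\geqslant0\quad\text{for odd }j.
\]
For $j=0$ we have $G_0=b_0$. Let $j\geqslant1$ and $k=d+j-1$, and recall that
$Q-a_k>0$. If $j$ is even, then \eqref{eq:recurrence} and
$G_{j-1}\geqslant0$ give $G_j\geqslant b_j$. If $j$ is odd, then
\eqref{eq:recurrence}, $G_{j-1}\geqslant b_{j-1}$, and
Lemma~\ref{lem:compare} give
\[
 G_j\geqslant(Q-a_k)\,b_{j-1}-b_j\geqslant0.
\]
Thus $G_r\geqslant0$, and $\omega_d(\bu)=(Q-1)G_r\geqslant0$ by
Lemma~\ref{lem:coefficient}.
\end{proof}

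\begin{example}
Let $q=2$, $m=4$, $d=7$, and $\bu=(n_1,\ldots,n_4)=(3,3,3,1)$. Here
$\tu=(3,3,2,0)$ and $S(\tu)=17=Q+1$. The sequence $a_0,\ldots,a_9$ is
$1,2,4,1,2,4,1,2,4,1$. For $k=9$, Lemma~\ref{lem:set} selects
$D=\{1,2,3,6,7,8,9\}$, with sum $15\leqslant Q$, although other sets of seven
positions have sums as large as $19$. One finds
$(b_0,\ldots,b_3)=(1,14,105,786)$ and $(G_0,\ldots,G_3)=(1,0,105,789)$, so
$\omega_7(\bu)=15\cdot789$.
\end{example}

\end{document}
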